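\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}_g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Int}{\mathrm{Int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the transport formulation of Einstein's equations]{A short proof of the optimal transport formulation of the Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

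\begin{abstract}
Mondino and Suhr characterized the Einstein equations through the second difference of the Boltzmann--Shannon entropy along short time-like optimal transports. We give a short proof, based on a calibration in Gaussian coordinates and on the Taylor expansion of one Jacobian. It uses no Hamilton--Jacobi equation, Bochner formula or Riccati comparison. The argument finds all limiting values of the second difference, and so reveals that the original statement needs a correction. Its condition characterizes only an upper bound on the Ricci tensor, and one more clause is needed to obtain equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ricci curvature controls the volume of a cloud of particles moving along geodesics. Optimal transport turns this fact into statements about entropy which still make sense on singular spaces. Mondino and Suhr \cite{MS} gave such a statement for the Einstein equations, and the goal of this paper is to prove it by elementary means.

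Let $(M^n,g)$, $n\ge3$, be a smooth space-time of signature $(-+\dots+)$. Given a cosmological constant $\Lambda$ and an energy-momentum tensor $T$, the Einstein equations are $\Ric-\frac12\mathrm{Scal}\,g+\Lambda g=8\pi T$. Taking the trace, one sees that they are equivalent to
\begin{equation}\label{eq:E}
\Ric=\tilde T,\qquad \tilde T:=8\pi T+\frac{2\Lambda-8\pi\tr_gT}{n-2}\,g.
\end{equation}

\subsection{Statement of the main results}

Let $\cC\subset TM$ be the closed future cone, and put $|v|_g=\sqrt{-g(v,v)}$ for causal $v$. The balls $B_r(x)$ refer to an auxiliary complete Riemannian metric $h$. For $p\in(0,1)$ let $\cL_p(v)=-\frac1p|v|_g^p$ on $\cC$ and $\cL_p=+\infty$ elsewhere, and set
\[
c_p(a,b)=\inf\Big\{\int_0^1\cL_p(\dot\gamma_t)\,dt\ :\ \gamma\in \mathrm{AC}([0,1],M),\ \gamma_0=a,\ \gamma_1=b\Big\}.
\]
As in \cite{MS}, this cost is always assumed to be localizable (Section \ref{ss:cost}).

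A \emph{$c_p$-optimal dynamical plan} is a probability measure $\Pi$ on minimizing curves such that the law of $(\gamma_0,\gamma_1)$ has finite cost, minimal among the couplings of its marginals. We write $\mu_t$ for the law of $\gamma_t$. The plan is \emph{regular} if its velocity field $V$ at time $1/2$ comes from a smooth Kantorovich potential (Definition \ref{def:reg}). With $\Ent(\rho\,\vol)=\int\rho\log\rho\,d\vol$, put
\[
\Delta_r(\Pi):=\frac4{r^2}\big[\Ent(\mu_1)-2\Ent(\mu_{1/2})+\Ent(\mu_0)\big].
\]
Given $v\in\Int(\cC)$ with base point $x$, a regular plan is \emph{$r$-concentrated in the direction $v$} if $\mu_{1/2}$ has finite entropy and
\[
\supp\mu_{1/2}\subset B_{r^3}(x),\qquad \supp\mu_1\subset B_{r^2}(y),\qquad y:=\exp_x(rv/2).
\]
For an open set $E\subset\subset\Int(\cC)$ containing $v$, let $\mathscr R_p(v,r)$ consist of those plans of this kind for which $\mu_{1/2}$ is the normalized volume of the cone
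\[
B^{g,E}_{r^4}(x):=\{\exp_x(\sigma w/|w|_g):\ w\in E\cap T_xM,\ 0\le\sigma\le r^4\}.
\]
For small $r$, the closure of this cone lies in $B_{r^3}(x)$.

\begin{theorem}[Mondino--Suhr, corrected form]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The Einstein equations \eqref{eq:E} hold.
\item For every $p\in(0,1)$ and every open $E\subset\subset\Int(\cC)$ there are $r_0\in(0,1)$ and a function $\epsilon$, with $\epsilon(r)\to0$ as $r\downarrow0$, such that for all $v\in E$ and $r\in(0,r_0)$:
\begin{enumerate}
\item[(a)] some $\Pi\in\mathscr R_p(v,r)$ satisfies $|\Delta_r(\Pi)-\tilde T(v,v)|\le\epsilon(r)$;
\item[(b)] every $\Pi\in\mathscr R_p(v,r)$ satisfies $\Delta_r(\Pi)\ge\tilde T(v,v)-\epsilon(r)$.
\end{enumerate}
\item The assertion in {\rm(2)} holds for one $p\in(0,1)$.
\end{enumerate}
The equivalence remains true if {\rm(b)} is replaced by
\begin{enumerate}
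\item[(b$'$)] the plan in {\rm(a)} has $|\nabla V|_h\le r\epsilon(r)$ on $B_{r^3}(x)$.
\end{enumerate}
With {\rm(a)} alone, {\rm(2)} and {\rm(3)} are each equivalent to $\Ric\le\tilde T$ on $\cC$. With {\rm(b)} alone, they are each equivalent to $\Ric\ge\tilde T$ on $\cC$.
\end{theorem}

All of this follows at once from the next result, which says that the finite limiting values of $\Delta_r$ fill the half-line $[\Ric(v,v),\infty)$.

\begin{theorem}\label{thm:range}
Let $n\ge2$, $p\in(0,1)$, $E\subset\subset\Int(\cC)$ and $\Theta\ge0$. There are $r_0,C>0$ such that the following holds for all $v\in E$, with base point $x$, and all $r\in(0,r_0)$.
\begin{enumerate}
\item[(i)] Every regular plan that is $r$-concentrated in the direction $v$ satisfies
\[
\Delta_r(\Pi)\ge\Ric(v,v)-Cr.
\]
\item[(ii)] For every $\theta\in[0,\Theta]$ and every probability measure $\mu$ of finite entropy supported in $B_{r^3}(x)$, there is such a plan with $\mu_{1/2}=\mu$ and
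\[
|\Delta_r(\Pi)-\Ric(v,v)-\theta|\le Cr.
\]
If $\theta=0$, it satisfies $|\nabla V|_h\le Cr^4$ on $B_{r^3}(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The correction]
Theorem 1.1 of \cite{MS} contains only clause (a).\footnote{Numbers of statements in \cite{MS} refer to the latest arXiv version.} \emph{In that form the implication $(3)\Rightarrow(1)$ is false}; see Section \ref{ss:dS}. To prove $\Ric\ge\tilde T$, the argument in \cite{MS} constructs a plan with small Hessian and applies to it the lower bound in (a), although (a) may concern another plan. What that argument uses is therefore (b), or alternatively the fact that the plan in (a) is of the special kind (b$'$). Theorem \ref{thm:main} covers both readings, and says exactly what (a) gives without them.
\end{remark}

\begin{remark}[Normalizations]
We have also repaired three smaller slips.
\begin{itemize}
\item The printed target for $\mu_1$ is the hyperboloid $\{\exp_y(r^2w):w\in\cC,\ |w|_g=1\}$, which cannot carry an absolutely continuous measure. We use $B_{r^2}(y)$, the variant offered in \cite[Remark 4.12]{MS}. See also Remark \ref{rem:last}.
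\item The printed centre is $y=\exp_x(rv)$. The factor $4/r^2$ requires $\exp_x(rv/2)$, and this is where the plans constructed in \cite{MS} arrive.
\item The printed statement tests only the vectors of $E$ of one length, and builds the cone from the unit vectors of $E$. Either set may be empty. We use all of $E$. Our proof of $(3)\Rightarrow(1)$ needs the hypothesis for just one vector on each time-like ray.
\end{itemize}
\end{remark}

\subsection{Outline of the argument}

Let $\Psi_0,\Psi_1$ be the maps carrying $\mu_{1/2}$ to $\mu_0,\mu_1$. The second difference of the entropy is governed by $-\log|J|$, where $J=\det D\Psi_0\cdot\det D\Psi_1$. With $A=\frac12\nabla V$, Taylor's formula for Jacobi fields gives
\[
J=\det(I-A^2)\Big(1-\frac{r^2}4\Ric(v,v)\Big)+O(r^3+r^2|A|).
\]
Both halves of Theorem \ref{thm:range} are read off from this formula. For (i), comparing two nearby trajectories shows that $A$ has norm at most about $1$. Since $A$ is self-adjoint for a positive scalar product, the first factor can then only lower $|J|$. For (ii), we translate mass along the normal geodesics of a space-like hypersurface. A tangent line inequality shows that this is optimal, and the shape operator of the hypersurface prescribes $A$.

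These two steps replace the four main ingredients of \cite{MS}: the construction of potentials by the implicit function theorem, their Hamilton--Jacobi evolution, the nonlinear Bochner identity, and the Riccati inequality. We never differentiate the entropy, and we use no lemma of \cite{MS}.

\subsection{An example. De Sitter space-time}\label{ss:dS}

De Sitter space-time has $\Ric=(n-1)g$, and its isometries act transitively on future unit time-like vectors. Hence every $v\in\Int(\cC)$ equals $|v|_g\partial_s$ in some chart in which
\[
g=-ds^2+e^{2s}|d\xi|^2,\qquad \xi\in\R^{n-1}.
\]
By Proposition \ref{prop:cal}, translating $s$ by $(t-\frac12)r|v|_g$ defines a plan in $\mathscr R_p(v,r)$ for small $r$, uniformly in $v\in E$. A translation multiplies $\vol$ by a constant, so
\[
\Ent(\mu_t)=\Ent(\mu_{1/2})-(n-1)\big(t-\tfrac12\big)r|v|_g .
\]
Thus $\Delta_r(\Pi)=0$ exactly. Clause (a) holds with $T=0$ and $\Lambda=0$, although $\Ric\ne0$. The same example applies to the vacuum statement \cite[Corollary 1.5]{MS}. It does not contradict the separate characterizations of the two inequalities in \cite[Theorems 4.3 and 4.7]{MS}.

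\subsection{Related literature}

\subsubsection{Riemannian setting}
The link between lower Ricci bounds and convexity of the entropy is due to Otto--Villani \cite{OV}, Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS} and von Renesse--Sturm \cite{vRS}. Upper bounds were treated by Sturm \cite{St}, from whom the scales $r^4$ and $r^2$ come. He recovers the Ricci curvature as an infimum over concentrated transports, and Theorem \ref{thm:range} is a Lorentzian statement of that type.

\subsubsection{Lorentzian setting}
The cost $c_p$ goes back to Eckstein--Miller \cite{EM}. Independently of \cite{MS}, McCann \cite{McC} characterized the strong energy condition by displacement convexity. A related entropic form of the Einstein equations appears in \cite{DDMT}. Recent work treats more general costs \cite{OS}, measures on space-like submanifolds \cite{KMOZ,BL}, and non-smooth space-times \cite{CM,MRS}. We do not reprove convexity along long transports, which is not part of Theorem \ref{thm:main}.

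\subsubsection{Sources of the ideas}
Proposition \ref{prop:cal} extends to all Gaussian charts the computation for cosmological models in \cite[Section 1.3]{MS}. That translations along the gradient lines of a distance function are optimal is familiar from $L^1$ transport \cite{Cav,CM}. Linearizing two-point monotonicity by the mixed Hessian of the cost is a standard device, used for instance in \cite{MPW}. The positivity of $D^2\cL_p$ plays a central role in \cite{McC}. Our contribution is to combine these with the expansion of $J$, and to identify the correct statement.

\section{Preliminaries}

\subsection{The Lagrangian and the cost}\label{ss:cost}

Write $\cL=\cL_p$ and $c=c_p$, and define $q<0$ by $\frac1p+\frac1q=1$. For $w\in\Int(\cC)$ and $e=w/|w|_g$ we have
\begin{equation}\label{eq:DL}
\begin{gathered}
D\cL(w)=|w|_g^{p-2}g(w,\cdot),\qquad D^2\cL(w)=|w|_g^{p-2}G_w,\\
G_w:=g+(2-p)\,g(e,\cdot)\otimes g(e,\cdot).
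\end{gathered}
\end{equation}
The form $G_w$ is positive definite: it makes $\R e\oplus e^\perp$ an orthogonal splitting, it equals $g$ on $e^\perp$, and $G_w(e,e)=1-p$. In particular $\cL$ is fibrewise convex.

We keep the standing assumption of \cite[Remark 2.3]{MS} that the cost is \emph{localizable}. By this we mean that each point $x$ has arbitrarily small neighbourhoods $U$ whose own cost agrees with $c$. This can always be arranged by restricting to a small open set. It implies strong causality:
\begin{equation}\label{eq:loc}
\begin{gathered}
\text{for each $\delta>0$, a causal curve whose endpoints are}\\
\text{close enough to $x$ stays in $B_\delta(x)$.}
\end{gathered}
\end{equation}
Indeed, take $U$ so small that it carries a function $f$ with $df\ge|\cdot|_h$ on $\cC$, and assume $\bar B_\delta(x)\subset U$. If a causal curve from $a$ to $b$ meets $\partial B_\delta(x)$, then so does a causal curve from $a$ to $b$ inside $U$. This forces $f(b)-f(a)\ge\delta$, which is impossible for $a,b$ near $x$. By compactness, \eqref{eq:loc} is locally uniform in $x$.

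In a convex neighbourhood, a time-like geodesic is the longest causal curve between its endpoints \cite[Proposition 4.5.3]{HE}. Together with \eqref{eq:loc}, Jensen's inequality and the Gauss lemma, this gives, for $a,b$ near $x$ with $\exp_a^{-1}b\in\Int(\cC)$,
\begin{equation}\label{eq:dc}
c(a,b)=\cL(\exp_a^{-1}b),\qquad d_ac(a,b)=-D\cL(\exp_a^{-1}b).
\end{equation}
In particular $c$ is smooth near such pairs.

\subsection{Regular plans and their entropy}

A function $\phi$ on $U$ is \emph{$c_p$-concave} if $\phi(a)=\inf_{b\in U'}[c(a,b)-u(b)]$ for some relatively compact open set $U'$ and some function $u$.

\begin{definition}\label{def:reg}
A $c_p$-optimal dynamical plan $\Pi$ is \emph{regular} if $\mu_t\ll\vol$ for all $t$ and there is a smooth $c_p$-concave function $\phi$, on a relatively compact open set $U\supset\supp\mu_{1/2}$, with the following properties. The field $V:=-|\nabla\phi|_g^{q-2}\nabla\phi$ is future time-like, and $\Pi$ is the law under $\mu_{1/2}$ of the curves
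\[
t\mapsto\Psi_t(z):=\exp_z\big((t-\tfrac12)V(z)\big).
\]
\end{definition}

By \eqref{eq:DL}, the relation between $V$ and $\phi$ is equivalent to
\begin{equation}\label{eq:V}
D\cL(V)=-d\phi .
\end{equation}
From now on $\mu:=\mu_{1/2}$. We put $J:=\det D\Psi_0\cdot\det D\Psi_1$, with determinants taken with respect to $\vol$.

\begin{remark}
Definition 2.5 of \cite{MS} also asks that $V(U)\subset\subset\Int(\cC)$ and that $V$ be shorter than the injectivity radius. We do not use this, and the plans we construct satisfy it.

That definition phrases the last condition only as $\mu_t=(\Psi_t)_\sharp\mu$. This suffices for us, because it already makes $(\Psi_0,\Psi_1)_\sharp\mu$ an optimal coupling. To see this, let $W(\gamma)=\dot\gamma_{1/2}$ if the minimizer $\gamma$ is a time-like geodesic, and $W(\gamma)=0$ otherwise, so that its action is $\cL(W)$. As $\phi$ increases along causal curves, Fatou's lemma gives
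\[
\int d\phi(W)\,d\Pi\le\frac d{dt}\Big|_{t=1/2}\int\phi\,d\mu_t=\int d\phi(V)\,d\mu .
\]
By \eqref{eq:V} and convexity, $V$ minimizes $\cL+d\phi$ in each fibre. Hence $\int\cL(W)\,d\Pi\ge\int\cL(V)\,d\mu\ge\int c(\Psi_0,\Psi_1)\,d\mu$, as claimed.
\end{remark}

\begin{lemma}\label{lem:ent}
If $\Pi$ is regular and $\mu$ has finite entropy, then
\[
\Delta_r(\Pi)\ge-\frac4{r^2}\int\log|J|\,d\mu .
\]
Equality holds if $\Psi_0$ and $\Psi_1$ are injective on $\supp\mu$.
\end{lemma}

\begin{proof}
Let $\rho,\rho_i$ be the densities of $\mu,\mu_i$, for $i=0,1$. Since $\mu_i\ll\vol$, Sard's theorem shows that the critical set of $\Psi_i$ is $\mu$-negligible. By the area formula, $\rho_i(b)=\sum_{\Psi_i(z)=b}\rho(z)/|\det D\Psi_i(z)|$ almost everywhere. So $\rho_i\circ\Psi_i\ge\rho/|\det D\Psi_i|$ holds $\mu$-a.e., with equality in the injective case. Take logarithms and integrate against $\mu$.
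\end{proof}

\section{Kantorovich potentials and volume distortion}

Fix $p,E,\Theta$ as in Theorem \ref{thm:range}, and let $v\in E$ have base point $x$. All constants, and the meaning of ``$r$ small'', are uniform in $v$. Tensors at points near $x$ are compared in $h$-normal coordinates centred at $x$.

\subsection{Existence of regular plans}

Near a point of a space-like hypersurface, the normal exponential map gives \emph{Gaussian coordinates} \cite[Section 3.3]{W}. In them $g=-ds^2+g_s$ with $g_s$ Riemannian, and the integral curves of the future unit field $N=\partial_s$ are geodesics.

\begin{proposition}\label{prop:cal}
Consider a Gaussian chart around $x$, a small ball $U$ centred at $x$, and a small $\ell>0$. For every probability measure $\mu\ll\vol$ supported in $U$, the potential $\phi=\ell^{p-1}s$ generates a regular plan with $\mu_{1/2}=\mu$ and $V=\ell N$.
\end{proposition}

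\begin{proof}
Since $\nabla s=-N$, we have $V=\ell N$. Thus $\Psi_t$ translates $s$ by $(t-\frac12)\ell$, and $\mu_t\ll\vol$. For $w\in\cC$ we have $|w|_g\le ds(w)$. The concave function $\sigma^p/p$ lies below its tangent at $\sigma=\ell$, so
\[
\cL(w)\ge-\tfrac1p\,ds(w)^p\ge\tfrac1q\ell^p-d\phi(w),
\]
with equality for $w=\ell N$. By \eqref{eq:loc}, causal curves between points near $x$ stay in the chart. Integrating along them gives
\[
c(a,b)\ge\tfrac1q\ell^p+\phi(a)-\phi(b).
\]
Equality holds when $b$ is the translate of $a$ by $\ell$, and the coordinate segment is then a minimizer. This shows that $\phi$ is $c_p$-concave, with $U'$ the translate of $U$ and $u=\ell^p/q-\phi$. The right-hand side has the same integral for all couplings of $\mu_0$ and $\mu_1$, so $(\Psi_0,\Psi_1)_\sharp\mu$ is optimal.
\end{proof}

\subsection{The Jacobian}

Let $z\in B_{r^3}(x)$, and let $V$ be a smooth vector field near $z$ with $V(z)=rv+O(r^2)$. Identify the tangent spaces along the geodesic $\gamma_t=\Psi_t(z)$ by parallel transport. This preserves $\vol$ and the scalar product $G:=G_{\dot\gamma_t}$, which is uniformly comparable to $h$. We write $|\cdot|$ for the norm and the operator norm of $G$. Put
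\[
A=\tfrac12\nabla V(z),\qquad \cB_-=D\Psi_0(z),\qquad \cB_+=D\Psi_1(z),\qquad K=R(\cdot,v)v,
\]
where $R$ is the curvature tensor, so that $\tr K=\Ric(v,v)$.

\begin{lemma}\label{lem:J}
We have
\begin{equation}\label{eq:B}
\cB_\pm=I\pm A-\frac{r^2}8K+O(r^3+r^2|A|).
\end{equation}
If $|A|\le2$, then
\begin{equation}\label{eq:J}
J(z)=\det(I-A^2)\Big(1-\frac{r^2}4\Ric(v,v)\Big)+O(r^3+r^2|A|).
\end{equation}
\end{lemma}

\begin{proof}
For $|\tau|\le\frac12$, the matrix $\cB(\tau)=D\Psi_{1/2+\tau}(z)$ solves the Jacobi equation
\[
\cB''=-R(\cB,\dot\gamma)\dot\gamma=-\big(r^2K+O(r^3)\big)\cB,\qquad \cB(0)=I,\quad \cB'(0)=2A.
\]
By Gronwall's lemma $\cB=I+O(|A|+r^2)$. Hence $\cB''=-r^2K+O(r^3+r^2|A|)$, and two integrations give \eqref{eq:B}. If $|A|\le2$, it follows that
\[
\cB_-\cB_+=(I-A^2)\Big(I-\frac{r^2}4K\Big)+O(r^3+r^2|A|).
\]
Taking determinants gives \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:A}
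Let $\Pi$ be a regular plan, $r$-concentrated in the direction $v$, with $r$ small. Then $V=rv+O(r^2)$ on $\supp\mu$. At $\mu$-a.e.\ point, $A$ is self-adjoint for $G$ and $|A|^2\le\frac32$.
\end{lemma}

\begin{proof}
Let $z\in\supp\mu$, so that $\Psi_1(z)\in B_{r^2}(y)$. By \eqref{eq:loc}, the geodesic $\gamma|_{[1/2,1]}$ stays in a convex neighbourhood of $x$. Therefore
\[
V(z)=2\exp_z^{-1}\Psi_1(z)=2\exp_x^{-1}y+O(r^2)=rv+O(r^2).
\]
Differentiating \eqref{eq:V} covariantly gives $2|V|_g^{p-2}G(A\,\cdot,\cdot)=-\Hess\,\phi$. So $A$ is self-adjoint.

Put $(a,b)=(\Psi_0(z),\Psi_1(z))$, and define $(a',b')$ likewise from a nearby point $z'\in\supp\mu$. Then
\[
c(a,b)+c(a',b')-c(a,b')-c(a',b)\le0,
\]
since otherwise exchanging the targets of a little mass near $z$ and $z'$ would lower the cost. Almost every $z$ is a Lebesgue density point of $\supp\mu$, and at such a point $z'$ can approach $z$ from any direction $\xi$. Dividing by $|z'-z|^2$ and passing to the limit gives
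\[
d_bd_ac\,(\cB_-\xi,\cB_+\xi)\le0 .
\]
Let $w=\exp_a^{-1}b=\dot\gamma_0$ and $S=(d_w\exp_a)^{-1}$. The Jacobi equation gives $S=I+O(r^2)$. By \eqref{eq:dc} and \eqref{eq:DL}, $d_bd_ac=-|w|_g^{p-2}G(\cdot,S\,\cdot)$. Using \eqref{eq:B}, we get
\[
0\le G(\cB_-\xi,S\cB_+\xi)\le|\xi|^2-|A\xi|^2+Cr^2(1+|A|)^2|\xi|^2 .
\]
Hence $|A|^2\le1+Cr^2(1+|A|)^2$, which gives $|A|^2\le\frac32$ for small $r$.
\end{proof}

\section{Optimal transport formulation of the Einstein equations}

\subsection{The lower bound for every plan}

\begin{proof}[Proof of Theorem \ref{thm:range}(i)]
By Lemma \ref{lem:A}, at $\mu$-a.e.\ point each eigenvalue $\lambda$ of $A$ is real with $\lambda^2\le\frac32$. So $|1-\lambda^2|\le1-\lambda^2/3\le1$. One of the eigenvalues has modulus $|A|$, whence
\[
|\det(I-A^2)|\le1-\tfrac13|A|^2 .
\]
Now \eqref{eq:J} gives
\[
|J|\le1-\frac{r^2}4\Ric(v,v)-\frac13|A|^2+C(r^3+r^2|A|)\le1-\frac{r^2}4\Ric(v,v)+C'r^3,
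\]
because $Cr^2|A|-\frac13|A|^2\le\frac34C^2r^4$. Conclude by Lemma \ref{lem:ent} and the inequality $-\log|J|\ge1-|J|$.
\end{proof}

\subsection{Plans with prescribed second difference}

\begin{lemma}\label{lem:exact}
Let $\Pi$ be a regular plan, $r$-concentrated in the direction $v$, with $\nabla V=O(r)$ on $B_{r^3}(x)$. Then
\[
\Delta_r(\Pi)=\Ric(v,v)+\frac1{r^2}\int\tr\big((\nabla V)^2\big)\,d\mu+O(r).
\]
\end{lemma}

\begin{proof}
The estimate $V=rv+O(r^2)$ extends from $\supp\mu$ to the ball, and $A=O(r)$ there. By \eqref{eq:B}, in coordinates $D\Psi_0$ and $D\Psi_1$ equal $I+O(r)$ on this convex set. So both maps are injective, and Lemma \ref{lem:ent} is an equality. By \eqref{eq:J}, $-\log J=\tr(A^2)+\frac{r^2}4\Ric(v,v)+O(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
Let $e=v/|v|_g$, and define $\kappa\ge0$ by $(n-1)\kappa^2|v|_g^2=\theta$. The hypersurface
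\[
\Sigma=\big\{\exp_x\big(\xi+\tfrac\kappa2g(\xi,\xi)\,e\big):\ \xi\in e^\perp\text{ small}\big\}
\]
is space-like, and at $x$ it has normal $e$ and shape operator $\kappa I$. In its Gaussian chart we thus have $N(x)=e$ and $\nabla N(x)=\kappa P$, where $P$ is the orthogonal projection onto $e^\perp$. The chart depends smoothly on $(v,\kappa)$, which stays in a compact set. Its size and the bounds on the derivatives of $N$ are therefore uniform.

Apply Proposition \ref{prop:cal} with $\ell=r|v|_g$. Since $\Psi_1(x)=y$, we have $\supp\mu_1\subset B_{Cr^3}(y)\subset B_{r^2}(y)$, so the plan is $r$-concentrated. On $B_{r^3}(x)$,
\[
\nabla V=r|v|_g\,\kappa P+O(r^4).
\]
Lemma \ref{lem:exact} now gives $\Delta_r(\Pi)=\Ric(v,v)+\theta+O(r)$.
\end{proof}

\subsection{The Einstein equations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Q(v)=\tilde T(v,v)-\Ric(v,v)$.

If $Q\ge0$ on $\cC$, then Theorem \ref{thm:range}(ii) with $\theta=Q(v)$ and $\Theta=\sup_EQ$ gives (a) for every $p$, with $\epsilon(r)=Cr$. Conversely, if (a) holds at $v$ for one $p$, then Theorem \ref{thm:range}(i) gives $Q(v)\ge-\epsilon(r)-Cr$. Letting $r\to0$ gives $Q(v)\ge0$.

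If $Q\le0$ on $\cC$, then Theorem \ref{thm:range}(i) gives (b) for every $p$. Conversely, if (b) holds at $v$ for one $p$, apply it to the plan with $\theta=0$. This gives $Q(v)\le\epsilon(r)+Cr$, so $Q(v)\le0$.

These inequalities extend from $\Int(\cC)$ to $\cC$ by continuity. A quadratic form vanishing on an open cone is zero, so (a) and (b) together are equivalent to \eqref{eq:E}.

Finally, if $Q=0$, the plan with $\theta=0$ satisfies (a) and (b$'$). Conversely, (a), (b$'$) and Lemma \ref{lem:exact} give $|Q(v)|\le\epsilon(r)+C\epsilon(r)^2+Cr$, so $Q(v)=0$.
\end{proof}

\begin{remark}\label{rem:last}
The plans of Theorem \ref{thm:range}(ii) have two further properties that match the statements in \cite{MS}.

First, increasing $\ell$ by a small fixed multiple of $r^2$ leaves the estimates unchanged. It places $\supp\mu_1$ also in the solid region $\{\exp_y(\sigma w):w\in\cC,\ |w|_g=1,\ 0\le\sigma\le r^2\}$ under the hyperboloid.

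Second, in a Gaussian chart the Raychaudhuri equation \cite[Section 9.2]{W} reads
\[
\partial_s^2\log\sqrt{\det g_s}=-\Ric(N,N)-\tr\big((\nabla N)^2\big),
\]
and the last trace is non-negative. So if $\Ric=0$, the plan with $\theta=0$ satisfies $0\le\Delta_r(\Pi)\le Cr$, the sharper lower bound stated in \cite[Corollary 1.5]{MS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} M. Braun, X.-M. Li, \emph{Timelike Ollivier--Ricci curvature}, arXiv:2609.18664.

\bibitem{Cav} F. Cavalletti, \emph{Monge problem in metric measure spaces with Riemannian curvature-dimension condition}, Nonlinear Anal. 99 (2014), 136--151.

\bibitem{CM} F. Cavalletti, A. Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. 12 (2024); arXiv:2004.08934.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

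\bibitem{DDMT} G. B. De Luca, N. De Ponti, A. Mondino, A. Tomasiello, \emph{Gravity from thermodynamics: optimal transport and negative effective dimensions}, arXiv:2212.02511.

\bibitem{EM} M. Eckstein, T. Miller, \emph{Causality for nonlocal phenomena}, Ann. Henri Poincar\'e 18 (2017), 3049--3096.

\bibitem{HE} S. W. Hawking, G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{KMOZ} C. Ketterer, A. Metsch, A. Ohanyan, M. Zanardini, \emph{Characterization of timelike curvature bounds via optimal transport}, arXiv:2612.06249.

\bibitem{McC} R. J. McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. 8 (2020), 609--681.

\bibitem{MPW} R. J. McCann, B. Pass, M. Warren, \emph{Rectifiability of optimal transportation plans}, Canad. J. Math. 64 (2012), 924--934.

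\bibitem{MRS} A. Mondino, V. Ryborz, C. S\"amann, \emph{Stability of synthetic timelike Ricci bounds under $C^0$-limits and applications to impulsive gravitational waves}, arXiv:2605.03172.

\bibitem{MS} A. Mondino, S. Suhr, \emph{An optimal transport formulation of the Einstein equations of general relativity}, J. Eur. Math. Soc. 25 (2023), 933--994; arXiv:1810.13309.

\bibitem{OS} A. Ohanyan, M. S\'alamo Candal, \emph{Timelike Ricci curvature lower bounds via optimal transport for Orlicz-type Lorentzian costs}, arXiv:2604.22538.

\bibitem{OV} F. Otto, C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{vRS} M.-K. von Renesse, K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005), 923--940.

\bibitem{St} K.-T. Sturm, \emph{Remarks about synthetic upper Ricci bounds for metric measure spaces}, arXiv:1711.01707.

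\bibitem{W} R. M. Wald, \emph{General Relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
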